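\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\run}[1]{\xrightarrow{#1}}
\newcommand{\crun}[2][c]{\xRightarrow{#2}_{#1}}
\newcommand{\word}{\operatorname{word}}

\title{Unboundedness predicates for vector addition systems\\
without the KLMST decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski, Hofman, and Zetzsche showed that the language of a vector
addition system (VAS) has a computable regular superset that satisfies the same
unboundedness predicates. Their proof rests on the inner workings of Lambert's
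reachability algorithm.

We give a simpler proof of the full theorem. The regular language is read off
finitely many concrete runs by erasing some counters. Its correctness follows
from the lemmas of Dickson and Higman and from two ways of reordering a run.
Decidability of reachability, which the theorem implies, is used only as a
black box that tells the construction when to stop.
\end{abstract}

\section{Introduction}

Vector addition systems (VAS) are a standard model of concurrency. Emptiness of
a VAS language is the reachability problem, and a positive instance is
witnessed by one run. Other natural questions concern infinitely many runs at
once: whether the language is infinite, for example, or whether every word
occurs as a factor in it.

Czerwi\'nski, Hofman, and Zetzsche~\cite{CHZ} captured such questions by three
axioms and reduced all of them to the case of regular languages. From this they
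derived algorithms for boundedness, separability by bounded regular languages,
downward closures, counting factors, and factor universality. The reduction is
easy to state, but its proof relies on the KLMST decomposition in the form
given by Lambert~\cite{Lambert}. It imports the decomposition into perfect
marked graph-transition sequences, the emptiness test for these sequences, and
Lambert's iteration lemma.

\paragraph{Contribution}
We prove the same theorem with none of these tools. Our basic object is a
\emph{pump}: a list of pieces that can be inserted into a given accepting run.
Erasing some counters turns each piece into a finite automaton. We show that
\begin{enumerate}
\item[(i)] for \emph{every} pump, words accepted by its automata occur together
as factors of a word of the VAS language, and
\item[(ii)] finitely many pumps suffice to cover the VAS language.
\end{enumerate}
The algorithm collects pumps until the language is covered. Since (i) has no
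hypothesis, there is no perfectness condition to define, test, or enforce. The
linear equation systems, the coverability graphs, and the refinement procedure
with its termination argument all disappear.

We quote only Dickson's lemma, Higman's lemma, and the statement that
reachability is decidable. The last is needed just for the stopping test, and
some form of it is unavoidable (Remark~\ref{rem:reach}). It has a proof by
Leroux that uses no decomposition~\cite{Leroux11,Leroux12}, so the theorem
becomes entirely independent of KLMST. Our argument gives no complexity bound.

\paragraph{Related work}
We know of no earlier proof of the full theorem other than the one
in~\cite{CHZ}. We keep its first step, the short reduction to
Theorem~\ref{thm:cover}, and replace the rest.

The closest work in approach is by Anand, Schmitz, Sch\"utze, and
Zetzsche~\cite{ASSZ}. They combine amalgamation of runs with a reachability
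oracle, and so obtain simple proofs of several consequences of the theorem,
among them computability of downward closures and decidability of boundedness.
We follow this strategy. Their framework alone cannot give the theorem itself,
since it includes the context-free languages, for which the theorem fails
(Remark~\ref{rem:ocl}). Czerwi\'nski and Zetzsche~\cite{CZ} also use
amalgamation to study regular approximations, but on top of KLMST.

The closest work in technique is by Leroux~\cite{Leroux11,Leroux12} and by
Leroux and Schmitz~\cite{LS}. The ordering of runs is due to
Jan\v{c}ar~\cite{Jancar} and Leroux. Our relation $\Rightarrow_c$ is Leroux's
transformer relation, and the sum of pumps is the amalgamation of~\cite{LS}.
The proof of Lemma~\ref{lem:one} adapts their argument with
``intraproductions'', which projects an infinite family of runs to a finite
graph. The pattern of Lemma~\ref{lem:factor} (raise counters, follow a path,
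lower them again) occurs there too and goes back to the first reachability
algorithms~\cite{Mayr,Kosaraju,Lambert}. What we add is to attach the graph to
a single finite run, by a rule in the style of Karp and Miller~\cite{KM}, and
to show by an explicit reordering that the result is always sound. This is
what allows plain enumeration to replace the decomposition.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and lists the quoted facts. The theorem
is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. For
its applications, see~\cite[Section~4]{CHZ}.

\section{Preliminaries}\label{sec:prelim}

A \emph{VAS} with \emph{counters} $1,\ldots,d$ is given by a finite set
$T\subseteq\Z^d$ of \emph{transitions}, two vectors $s,t\in\N^d$, and a map
$h\colon T\to\Sigma\cup\{\eps\}$, which we extend to a morphism on $T^*$.
Elements of $\N^d$ are \emph{configurations} and are ordered componentwise. A
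\emph{step} is a triple $(p,a,p+a)$ with $a\in T$ and $p,p+a\in\N^d$. A
\emph{run} $p\run{w}q$ is a possibly empty sequence of consecutive steps from
$p$ to $q$ whose transitions spell its \emph{label} $w\in T^*$. It
\emph{visits} all its configurations, including $p$ and $q$. Translating a run
by a vector of $\N^d$ gives a run with the same label. Runs from $s$ to $t$ are
\emph{accepting}, and the \emph{language} of the VAS is
$\{h(w)\mid s\run{w}t\}$.

A word $(p_1,a_1)\cdots(p_\ell,a_\ell)$ over $\N^d\times T$ \emph{embeds} into
another if the latter has a subsequence $(q_1,a_1)\cdots(q_\ell,a_\ell)$ with
$p_i\le q_i$ for all $i$.

\begin{fact}[Dickson~\cite{Dickson}, Higman~\cite{Higman}]\label{fact:wqo}
Every infinite subset of $\N^d$ contains distinct vectors $p\le q$. Every set
$W\subseteq(\N^d\times T)^*$ has a finite subset $W_0$ such that into each word
of $W$, some word of $W_0$ embeds.
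\end{fact}

\begin{fact}[Reachability~\cite{Mayr,Kosaraju,Leroux11}]\label{fact:reach}
It is decidable whether a given VAS has an accepting run.
\end{fact}

As usual, this lets us decide whether a VAS language is included in a regular
language $R$: take the product with an automaton for the complement of $R$ and
encode the control states in additional counters~\cite{HP}.

\section{Main result}\label{sec:main}

For $L\subseteq\Sigma^*$ and $n\in\N$, the tuples of words that occur
disjointly and in order within one word of $L$ form the set
\[
F_n(L)=\{(u_1,\ldots,u_n)\in(\Sigma^*)^n\mid
L\cap\Sigma^*u_1\Sigma^*\cdots u_n\Sigma^*\neq\emptyset\}.
\]
Following~\cite{CHZ}, an \emph{$n$-dimensional unboundedness predicate} is a
predicate $\pP$ on subsets of $(\Sigma^*)^n$ such that, for all
$S,S'\subseteq(\Sigma^*)^n$, $k\ge1$, and $L_1,\ldots,L_k\subseteq\Sigma^*$:
\begin{enumerate}
\item[(i)] $\pP(S)$ and $S\subseteq S'$ imply $\pP(S')$;
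\item[(ii)] $\pP(S\cup S')$ implies $\pP(S)$ or $\pP(S')$;
\item[(iii)] $\pP(F_n(L_1\cdots L_k))$ implies
$\pP(F_{n_1}(L_1)\times\cdots\times F_{n_k}(L_k))$ for some
$n_1,\ldots,n_k\in\N$ with sum $n$.
\end{enumerate}

\begin{thm}[{\cite[Theorem~3.1]{CHZ}}]\label{thm:main}
From a VAS with language $L\subseteq\Sigma^*$ one can compute a regular
language $R$ with $L\subseteq R\subseteq\Sigma^*$ such that
\[ \pP(F_n(L))\iff\pP(F_n(R)) \]
for all $n$ and all $n$-dimensional unboundedness predicates $\pP$.
\end{thm}

\begin{rem}\label{rem:reach}
The predicate ``$S\ne\emptyset$'' satisfies the axioms, so $R$ is empty exactly
when $L$ is. Hence every proof of the theorem must quote or reprove
Fact~\ref{fact:reach} (compare~\cite[Remark~3.2]{CHZ}). Our proof that $R$
\emph{exists} does not use this fact.
\end{rem}

\begin{rem}\label{rem:ocl}
Conversely, the theorem is not a generic consequence of decidable reachability.
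Adapting a construction from~\cite[Section~4]{CHZ}, take the one-counter
language $L=\#\{a^ib^i\#\mid i\in\N\}^*$. Let $\pP(S)$ say that words of $S$
have arbitrarily many disjoint factors $\#a^ib^j\#$ with $i\ne j$. This is a
$1$-dimensional unboundedness predicate. It fails for $F_1(L)$, but pumping
the blocks of $a$'s shows that it holds for $F_1(R)$ for every regular
$R\supseteq L$.
\end{rem}

\section{Proof of the main result}\label{sec:proof}

Call a tuple $(R_1,\ldots,R_k)$ of nonempty regular languages, $k\geq 1$,
\emph{realizable in $L$} if $R_1\times\cdots\times R_k\subseteq F_k(L)$. Up to
padding the tuples with $\{\eps\}$, the following
is~\cite[Theorem~5.1]{CHZ}.

\begin{thm}\label{thm:cover}
From a VAS with language $L$ one can compute finitely many tuples
$(R_1,\ldots,R_k)$, each realizable in $L$, whose concatenations
$R_1\cdots R_k$ together cover $L$.
\end{thm}

\paragraph{Proof of Theorem~\ref{thm:main}}
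Let $R\supseteq L$ be the union of these concatenations. If there are none,
then $R=L=\emptyset$ and we are done. By axiom~(i), $\pP(F_n(L))$ implies
$\pP(F_n(R))$. Now assume $\pP(F_n(R))$. As $F_n$ commutes with unions,
axiom~(ii) gives $\pP(F_n(R_1\cdots R_k))$ for one of the tuples. By
axiom~(iii), $\pP$ holds for some set
$S=F_{n_1}(R_1)\times\cdots\times F_{n_k}(R_k)$ with $n_1+\cdots+n_k=n$. An
element of $S$ lists, in order, disjoint factors of some words
$r_1\in R_1,\ldots,r_k\in R_k$, and $(r_1,\ldots,r_k)\in F_k(L)$ by
realizability. Hence $S\subseteq F_n(L)$, and axiom~(i) gives
$\pP(F_n(L))$.\qed

\paragraph{Proof of Theorem~\ref{thm:cover}}
Applying a morphism preserves regularity, realizability, and covering. We may
therefore assume that $\Sigma=T$ and $L=\{w\in T^*\mid s\run{w}t\}$. We define
the tuples first. Then we show that all of them are realizable, and finally
that finitely many of them cover $L$.

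\paragraph{Basic notions}
Let $c$ be a configuration. A \emph{$c$-run} is a run $c+v\run{w}c+v'$ with
\emph{offsets} $v,v'\in\N^d$, and we write it as $v\crun{w}v'$. Only its two
endpoints are required to be $\ge c$. Two $c$-runs have a \emph{sum}:
\begin{equation}\label{eq:sum}
v\crun{w}v'\quad\text{and}\quad z\crun{x}z'
\qquad\text{give}\qquad v+z\crun{wx}v'+z'.
\end{equation}
It consists of the first run translated by $z$, followed by the second run
translated by $v'$.

Let $\rho$ be an accepting run
$s=c_0\run{a_1}c_1\run{a_2}\cdots\run{a_\ell}c_\ell=t$, with $a_i\in T$. A
\emph{pump of $\rho$} is a tuple $\pi=(\alpha_0,\ldots,\alpha_\ell)$ in which
$\alpha_i$ is a $c_i$-run and the offsets match:
\[
\alpha_i\colon\ v_i\crun[c_i]{w_i}v_{i+1},\qquad v_0=v_{\ell+1}=0.
\]
We regard $\rho$ as part of the data of $\pi$. Since $a_i$ leads from
$c_{i-1}+v_i$ to $c_i+v_i$, we have
\[ \word(\pi):=w_0a_1w_1\cdots a_\ell w_\ell\in L. \]
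By~\eqref{eq:sum}, the componentwise sum of two pumps of $\rho$ is a pump of
$\rho$. The pump consisting of empty runs is neutral for this sum.

\paragraph{Languages of pumps}
A counter $j$ is \emph{free} in a $c$-run $\alpha$ if $\alpha$ visits a
configuration $p\ge c$ with $p(j)>c(j)$. Write $\bar p$ for $p$ with all free
counters erased. The finite automaton $\cA(\alpha)$ has a state $\bar p$ for
each configuration $p$ visited by $\alpha$, and an edge $(\bar p,a,\bar q)$ for
each step $(p,a,q)$ of $\alpha$. Since $\alpha$ visits its endpoints,
\begin{equation}\label{eq:offsets}
\text{both offsets of $\alpha$ are zero on all counters that are not free.}
\end{equation}
So $\alpha$ projects to a closed path from $\bar c$ to $\bar c$ that uses every
edge of $\cA(\alpha)$. We make $\bar c$ the only initial and the only final
state, and denote the accepted language by $K(\alpha)$. It contains the label
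of $\alpha$. For a pump $\pi$ as above, put
\[ R(\pi)=K(\alpha_0)\,a_1\,K(\alpha_1)\cdots a_\ell\,K(\alpha_\ell). \]

For example, let $d=1$, $s=t=0$, and $T=\{a,b\}$ with $a=1$ and $b=-1$, so that
$L$ is the Dyck language. Then $0\run{a}1\run{b}0$ is a pump $\pi$ of the empty
run. The counter is free, so $R(\pi)=\{a,b\}^*$. Indeed, every word is a factor
of a Dyck word.

\paragraph{Constructing runs}
Any word of $K(\alpha)$ can be made to appear by reordering sufficiently many
copies of $\alpha$.

\begin{lem}\label{lem:factor}
Let $\alpha$ be a $c$-run $v\crun{w}v'$ and let $u\in K(\alpha)$. For every
sufficiently large $N$, there is a $c$-run $Nv\crun{w'}Nv'$ such that $u$ is a
factor of $w'$.
\end{lem}

\begin{proof}
Let $m=|u|$. We first extend $u$ to a permutation of $w^m$. Let
$e_1\cdots e_m$ be an accepting path for $u$ in $\cA(\alpha)$. For each $k$,
write the closed path traced by $\alpha$ as $\sigma_ke_k\tau_k$. With indices
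taken modulo $m$, the path $\sigma_{k+1}$ ends at the source of $e_{k+1}$. This
is the target of $e_k$, where $\tau_k$ begins. Hence
\[
e_1\cdots e_m\ (\sigma_2\tau_1)(\sigma_3\tau_2)\cdots
(\sigma_m\tau_{m-1})(\sigma_1\tau_m)
\]
is a path from $\bar c$ to $\bar c$ (empty if $m=0$). Its label $\hat u$ begins
with $u$ and is a permutation of $w^m$. In particular, the transitions of
$\hat u$ add up to $m(v'-v)$.

Next we raise the free counters. Let $c+z_1,\ldots,c+z_r$ be all the
configurations $\ge c$ that $\alpha$ visits. Then $z=z_1+\cdots+z_r$ is
positive on the free counters and zero on the others. Cutting $\alpha$ at
$c+z_k$ gives $v\crun{x_k}z_k\crun{y_k}v'$. With $x=x_1\cdots x_r$ and
$y=y_1\cdots y_r$, rule~\eqref{eq:sum} yields $rv\crun{x}z\crun{y}rv'$.

For large $M$, the word $\hat u$ labels a run from $c+Mz+mv$. Indeed, the free
counters start at $M$ or more, and $\hat u$ does not depend on $M$. The other
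counters start at $\bar c$ by~\eqref{eq:offsets}. They then follow the states
of the above path in $\cA(\alpha)$, which are nonnegative. Fix such an $M$.
Using~\eqref{eq:sum} and translation for the outer two runs, we get
\[
(Mr+m)v\ \crun{x^M}\ Mz+mv\ \crun{\hat u}\ Mz+mv'\ \crun{y^M}\ (Mr+m)v'.
\]
This settles $N=Mr+m$. For larger $N$, add further copies of $\alpha$
by~\eqref{eq:sum}.
\end{proof}

\begin{lem}\label{lem:sound}
For every pump, the tuple
$(K(\alpha_0),\{a_1\},K(\alpha_1),\ldots,\{a_\ell\},K(\alpha_\ell))$ is
realizable in $L$.
\end{lem}

\begin{proof}
Given words $u_i\in K(\alpha_i)$, apply Lemma~\ref{lem:factor} to each
$\alpha_i$ with one common $N$. The resulting runs
$Nv_i\crun[c_i]{w'_i}Nv_{i+1}$ form a pump. So
$w'_0a_1w'_1\cdots a_\ell w'_\ell\in L$, and $u_i$ is a factor of $w'_i$.
\end{proof}

\paragraph{Covering the language}
One pump of a run can stand in for all of its pumps.

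\begin{lem}\label{lem:one}
Every accepting run $\rho$ has a pump $\pi_\rho$ such that
$\word(\pi)\in R(\pi_\rho)$ for all pumps $\pi$ of $\rho$.
\end{lem}

\begin{proof}
For $0\le i\le\ell$, let $\Gamma_i$ be the set of $c_i$-runs that occur as
component $i$ of a pump of $\rho$. Let $J_i$ be the set of counters that are
free in at least one member of $\Gamma_i$. Let $E_i$ be the set of all steps of
members of $\Gamma_i$, with the counters in $J_i$ erased from both
configurations.

We claim that $E_i$ is finite. Otherwise, as $T$ is finite, the members of
$\Gamma_i$ visit infinitely many configurations that differ pairwise outside
$J_i$. By Dickson's lemma, two of these have the form $p$ and $p+\delta$, where
$\delta\in\N^d$ and $\delta(j)>0$ for some $j\notin J_i$. Write $c=c_i$, and
take two pumps whose components $i$ are
\[
c+v\run{x}p\run{y}c+v'
\qquad\text{and}\qquad
c+z\run{x'}p+\delta\run{y'}c+z'.
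\]
In their sum, component $i$ is $v+z\crun{xyx'y'}v'+z'$. Exchange $x$ and $x'$:
\[
c+v+z\ \run{x'}\ p+\delta+v\ \run{y}\ c+v+v'+\delta\
\run{x}\ p+\delta+v'\ \run{y'}\ c+v'+z'.
\]
This is a run, because its four parts are the given runs translated by $v$,
$\delta+v$, $\delta+v'$, and $v'$, respectively. Its endpoints are unchanged,
so putting it in place of component $i$ again gives a pump. But it visits
$c+v+v'+\delta$, so $j$ is free in it. This contradicts $j\notin J_i$ and
proves the claim.

We can thus choose finitely many pumps such that, for every $i$, each counter
in $J_i$ and each element of $E_i$ is contributed by component $i$ of one of
them. Let $\pi_\rho=(\alpha_0,\ldots,\alpha_\ell)$ be their sum, in any order.
Then $\alpha_i$ is made up of the components $i$ of the chosen pumps, each
translated by a sum of offsets of members of $\Gamma_i$. These translations are
nonnegative, so free counters stay free. By~\eqref{eq:offsets} they are zero
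outside $J_i$, so each step still gives the same element of $E_i$. Since
$\alpha_i$ itself lies in $\Gamma_i$, its set of free counters is exactly
$J_i$, and the edge set of $\cA(\alpha_i)$ is exactly $E_i$.

By~\eqref{eq:offsets} again, erasing $J_i$ turns any member of $\Gamma_i$ into
a path from $\bar c_i$ to $\bar c_i$ with edges in $E_i$. Its label therefore
belongs to $K(\alpha_i)$. Hence $\word(\pi)\in R(\pi_\rho)$ for every pump
$\pi$ of $\rho$.
\end{proof}

\begin{lem}\label{lem:finite}
Finitely many of the languages $R(\pi)$ cover $L$.
\end{lem}

\begin{proof}
Encode each accepting run $c_0\run{a_1}\cdots\run{a_\ell}c_\ell$ by the word
$(c_0,a_1)\cdots(c_{\ell-1},a_\ell)$. By Higman's lemma, there is a finite set
$W_0$ of accepting runs such that into each accepting run $s\run{w}t$, some
$\rho\in W_0$ embeds. If $\rho$ is $c_0\run{a_1}\cdots\run{a_\ell}c_\ell$, this
means that $w=w_0a_1w_1\cdots a_\ell w_\ell$, where the displayed $a_i$ leads
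from $c_{i-1}+v_i$ to $c_i+v_i$ for some $v_i\in\N^d$. Put $v_0=v_{\ell+1}=0$.
Since $c_0=s$ and $c_\ell=t$, each $w_i$ leads from $c_i+v_i$ to
$c_i+v_{i+1}$. So $w=\word(\pi)$ for a pump $\pi$ of $\rho$, and
Lemma~\ref{lem:one} gives $L\subseteq\bigcup_{\rho\in W_0}R(\pi_\rho)$.
\end{proof}

\paragraph{The algorithm}
A pump, together with its run $\rho$, is determined by the factorization
$w_0a_1w_1\cdots a_\ell w_\ell$ of its word. Whether a given factorization
comes from a pump is checked by computing the configurations. So for each
$B\in\N$ we can list the finitely many pumps $\pi$ with $|\word(\pi)|\le B$.
For $B=0,1,2,\ldots$, we use Fact~\ref{fact:reach} to test whether
\[ L\ \subseteq\bigcup_{|\word(\pi)|\le B}R(\pi). \]
By Lemma~\ref{lem:finite}, the test eventually succeeds. We then output the
tuples of the listed pumps, which are realizable by Lemma~\ref{lem:sound}. This
proves Theorem~\ref{thm:cover}, and with it Theorem~\ref{thm:main}.\qed

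\begin{thebibliography}{99}
\small

\bibitem{ASSZ}
A.~Anand, S.~Schmitz, L.~Sch\"utze, and G.~Zetzsche.
Verifying unboundedness via amalgamation.
In \emph{LICS 2024}. arXiv:2405.10296.

\bibitem{CHZ}
W.~Czerwi\'nski, P.~Hofman, and G.~Zetzsche.
Unboundedness problems for languages of vector addition systems.
In \emph{ICALP 2018}, LIPIcs 107, 119:1--119:15.
Numbering as in arXiv:1802.06683.

\bibitem{CZ}
W.~Czerwi\'nski and G.~Zetzsche.
An approach to regular separability in vector addition systems.
In \emph{LICS 2020}. arXiv:2007.00111.

\bibitem{Dickson}
L.~E. Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct
prime factors. \emph{Amer. J. Math.} 35:413--422, 1913.

\bibitem{Higman}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3) 2:326--336, 1952.

\bibitem{HP}
J.~Hopcroft and J.-J. Pansiot.
On the reachability problem for 5-dimensional vector addition systems.
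\emph{Theoret. Comput. Sci.} 8:135--159, 1979.

\bibitem{Jancar}
P.~Jan\v{c}ar.
Decidability of a temporal logic problem for Petri nets.
\emph{Theoret. Comput. Sci.} 74:71--93, 1990.

\bibitem{KM}
R.~M. Karp and R.~E. Miller.
Parallel program schemata.
\emph{J. Comput. System Sci.} 3:147--195, 1969.

\bibitem{Kosaraju}
S.~R. Kosaraju.
Decidability of reachability in vector addition systems.
In \emph{STOC 1982}.

\bibitem{Lambert}
J.-L. Lambert.
A structure to decide reachability in Petri nets.
\emph{Theoret. Comput. Sci.} 99:79--104, 1992.

\bibitem{Leroux11}
J.~Leroux.
Vector addition system reachability problem: a short self-contained proof.
In \emph{POPL 2011}.

\bibitem{Leroux12}
J.~Leroux.
Vector addition systems reachability problem (a simpler solution).
In \emph{Turing-100}, EPiC Series 10, 2012.

\bibitem{LS}
J.~Leroux and S.~Schmitz.
Demystifying reachability in vector addition systems.
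In \emph{LICS 2015}. arXiv:1503.00745.

\bibitem{Mayr}
E.~W. Mayr.
An algorithm for the general Petri net reachability problem.
In \emph{STOC 1981}.

\end{thebibliography}
\end{document}
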